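# A short proof of the critical length theorem for three-dimensional anisotropic bootstrap percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $r$-neighbour bootstrap percolation on $[L]^3$, where each site sees the nearest $a$, $b$ and $c$ sites in both directions along the three axes. Blanquicett determined the order of the logarithm of the critical length when $a\le b$, $c\ge a+b$ and $c<r\le b+c$. We give a short, self-contained proof of the whole theorem. For the lower bounds, one count of edges replaces the beams process and the exponential decay theorem for subcritical bootstrap percolation. For the upper bounds, a box grows in only two directions, and no case distinction on $r$ is needed.

## 1. Introduction

Fix integers $1\le a\le b\le c$ and $r\ge1$. Two sites of $\mathbb Z^3$ are *neighbours* if their difference lies in
$$\{\pm e_1,\dots,\pm ae_1\}\cup\{\pm e_2,\dots,\pm be_2\}\cup\{\pm e_3,\dots,\pm ce_3\}.$$
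Let $A$ contain each site of $[L]^3$ independently with probability $p$. The sites of $A$ are initially infected. A site of $[L]^3$ becomes infected, permanently, once it has at least $r$ infected neighbours. We say that $A$ *percolates* if all of $[L]^3$ is eventually infected, and write $P(L)$ for the probability of this event. The *critical length* is $L_c=\min\{L:P(L)\ge 1/2\}$.

Throughout,
$$s=r-c,\qquad t=r-a-b,\qquad \lambda=\log(1/p).$$
Constants depend only on $a,b,c,r$. Limits are taken as $p\to0$, and $p$ is assumed sufficiently small. Intervals such as $[z,z')$ are intervals of integers.

**Theorem 1** (Blanquicett [4, Theorem 1.1]). *Let $c\ge a+b$ and $c<r\le b+c$, and put*
$$\Phi=\begin{cases}p^{-s}&\text{if }c=a+b,\\ p^{-s}\lambda^2&\text{if }c>a+b.\end{cases}$$
*There are constants $\gamma,\Gamma>0$ such that*
$$\max_{L\le e^{\gamma\Phi}}P(L)\to0\qquad\text{and}\qquad P\big(\lceil e^{\Gamma\Phi}\rceil\big)\to1 .$$
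*In particular, $\log L_c=\Theta(\Phi)$.*

### Previous work

Aizenman and Lebowitz [1] found the order of $\log L_c$ for the usual two-neighbour model. Van Enter and Hulshof [7] treated an anisotropic planar model, and van Enter and Fey [6] treated the present model with $r=a+b+c$. Blanquicett settled $r=c+1$ in [3] and obtained Theorem 1 in [4]. The universality theorem of Balister, Bollobás, Morris and Smith [2] covers far more general models, but identifies neither the power of $p$ nor the logarithmic factor.

The only proof of Theorem 1 that I know is that of [4], which builds on [3].

- Its lower bounds use a coarse-grained "beams process", an Aizenman–Lebowitz lemma for beams, and a coupling with a subcritical planar bootstrap process. They then apply an exponential decay theorem for the clusters of that process, proved in [3].
- Its upper bounds are quoted from [3] when $c>a+b$ or $s\le2$. The other cases use two constructions, one for $r>a+c$ and one for $r\le a+c$. The second needs an analysis of "$s$-patterns" across several scales.

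### What is new

The theorem is Blanquicett's, and the contribution here is the proof.

1. **Lower bounds.** We take one connected component formed during the infection, and look at its first site in each column and in each horizontal slab. Counting neighbours and edges shows that many of these sites have many neighbours in $A$ (Lemma 2). A union bound then gives one inequality that covers both cases (Proposition 3). There is no auxiliary bootstrap process, coupling or decay theorem.
2. **Upper bounds.** We grow a box whose thickness in direction $e_1$ never changes. The distinction between $r\le a+c$ and $r>a+c$ then disappears, as do the patterns.
3. **A by-product.** Proposition 3 also disproves the second case of Conjecture 1.3 of [4] (Section 4).

Several ingredients are borrowed. Stopping when an infected set first becomes large is due to Aizenman and Lebowitz [1], and was applied to connected components by Cerf and Cirillo [5]. Projecting along $e_3$, separating wide sets from tall ones, and the scales in Section 2.3 come from [3, 4]. The edge count is a form of the folklore perimeter argument. The infinite product in Section 3.3 is used as in [1], and the thin seed in Section 3.2 is the usual one for anisotropic planar models (see [7]).

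The only outside result we use is **Harris's inequality** [8]: under a product measure, if finitely many events are all increasing, or all decreasing, then the probability of their intersection is at least the product of their probabilities.

## 2. Lower bounds

In Sections 2.1 and 2.2 we assume only that
$$\max\{c,\,a+b\}<r\le a+b+c,\tag{1}$$
so that $s,t\ge1$. This holds in Theorem 1.

Let $\Delta=2(a+b+c)$, the number of neighbours of a site. Call a site of $\mathbb Z^3$ **$k$-rich** if at least $k$ of its neighbours lie in $A$.

We regard $e_3$ as vertical. The *height* of a site is its third coordinate, and a *column* is a set $\{u\}\times\mathbb Z$ with $u\in\mathbb Z^2$. Make $\mathbb Z^2$ a graph by joining $u$ and $u'$ when $(u,0)$ and $(u',0)$ are neighbours. This graph has degree $2(a+b)$, and the vertical projection of a connected subset of $\mathbb Z^3$ is connected in it.

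### 2.1. Percolation forces many rich sites

**Lemma 2.** *Let $h,w$ be positive integers with $c^2<h\le L^2$. If $A$ percolates, then there are a connected set $H\subset[L]^2$ with $1\le|H|\le\Delta h$ and a height $z\in[L]$ such that at least one of the following holds.*

**(W)** *For at least $h/(a+b+1)$ points $u\in H$, the set $\{u\}\times[z,z+c\Delta w)$ contains a $t$-rich site.*

**(T)** *For every interval $J\subset[z,z+w)$ of $c+1$ integers, the set $H\times J$ contains an $s$-rich site.*

*Proof.* List the sites of $[L]^3\setminus A$ in order of infection, breaking ties arbitrarily. Then list the sites of $A$ at the end. Every site has at least $r$ neighbours that are earlier in the list or belong to $A$. For a site outside $A$, this is the infection rule. For a site of $A$, all its neighbours in $[L]^3$ qualify, and there are at least $a+b+c\ge r$ of them because $L>c$. Consequently,
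$$\text{a site with at most } r-k \text{ earlier neighbours is } k\text{-rich.}\tag{2}$$

Starting from the empty set, add the sites one at a time in this order. Stop as soon as some connected component $K$ meets at least $h$ columns or has at least $w$ distinct heights. This must happen, since $[L]^3$ is connected and meets $L^2\ge h$ columns. As $K$ is a component of an initial part of the list, *every earlier neighbour of a site of $K$ lies in $K$*.

The set $K$ consists of the last site added and at most $\Delta$ previous components. So it meets at most $1+\Delta(h-1)\le\Delta h$ columns, and likewise has at most $\Delta w$ heights. Let $H$ be its projection and $z$ its least height. Since $K$ is connected, its successive heights differ by at most $c$. Hence
$$K\subset H\times[z,z+c\Delta w).$$

*Suppose that $K$ is wide: $|H|\ge h$.* For $u\in H$, let $v_u$ be the first site of $K$ in the column of $u$. Orient each edge $uu'$ inside $H$ towards $u$ if $v_u$ is later than $v_{u'}$.

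If $v_u$ is not $t$-rich, then by (2) it has at least $r-t+1=a+b+1$ earlier neighbours. They lie in $K$, so none is in the column of $u$. They therefore lie in distinct columns $u'$ adjacent to $u$, and each such edge $uu'$ points towards $u$. Thus $u$ has in-degree at least $a+b+1$.

But $H$ spans at most $(a+b)|H|$ edges. So at most $\frac{a+b}{a+b+1}|H|$ of the sites $v_u$ fail to be $t$-rich, and (W) holds.

*Suppose that $K$ is tall: it has at least $w$ heights.* Let $J$ be as in (T). The heights of $K$ run from $z$ to at least $z+w-1$ in steps of at most $c$, so $K$ meets the slab $\mathbb Z^2\times J$. Let $v$ be the first site of $K$ in this slab. All its earlier neighbours lie outside the slab.

Exactly $c$ neighbours of $v$ lie outside the slab, because the slab contains all its horizontal neighbours and $c$ of its $2c$ vertical ones. Since $c=r-s$, the site $v$ is $s$-rich by (2). So (T) holds. ∎

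### 2.2. The union bound

**Proposition 3.** *Assume (1). There is a constant $C\ge1$ such that, for all $p\le2^{-\Delta-1}$ and all integers $L\ge1$, $h>c^2$ and $w>3c$,*
$$P(L)\le p+Ch^{3/2}p^r+L^3E,$$
*where*
$$E=e^{Ch}\Big[(Cwp^t)^{h/C}+\big(1-e^{-Chp^s}\big)^{w/C}\Big].\tag{3}$$

*Proof.* Take $C$ large. We may assume $Cwp^t<1$, since otherwise $E\ge1$. A given site is $k$-rich with probability at most $2^\Delta p^k$. This event is increasing and depends only on sites within $\ell^\infty$-distance $c$.

If $A$ percolates, then $A=[L]^3$ or some site of $[L]^3$ is $r$-rich. Hence $P(L)\le p+2^\Delta L^3p^r$, which suffices when $L^2<h$.

Now let $L^2\ge h$ and apply Lemma 2. By going round a spanning tree, each possible $H$ is the range of a walk of $2\Delta h$ steps that is allowed to stand still. Each step has $2(a+b)+1\le\Delta$ choices. So there are at most $L^3\Delta^{2\Delta h}$ pairs $(H,z)$. Fix one.

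*The event (W).* Put $D=(a+b+1)(2c+1)^2$. Among the points $u$ in (W), there is a set $U$ of at least $h/D$ that are congruent to one another modulo $2c+1$ in both coordinates. There are at most $2^{\Delta h}$ choices of $U\subset H$. For fixed $U$, the events
$$\text{“}\{u\}\times[z,z+c\Delta w)\text{ contains a }t\text{-rich site”},\qquad u\in U,$$
are independent, and each has probability at most $c\Delta w\,2^\Delta p^t\le Cwp^t$. Therefore
$$\mathbb P(\mathrm W)\le2^{\Delta h}(Cwp^t)^{h/C}.$$

*The event (T).* Let $J$ be an interval of $c+1$ integers. By Harris's inequality, $H\times J$ contains no $s$-rich site with probability at least
$$(1-2^\Delta p^s)^{(c+1)\Delta h}\ge e^{-Chp^s}.$$
Choose $\lfloor w/(3c+1)\rfloor\ge w/C$ such intervals in $[z,z+w)$, leaving $2c$ integers between consecutive ones. The corresponding events are independent, so
$$\mathbb P(\mathrm T)\le\big(1-e^{-Chp^s}\big)^{w/C}.$$

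Summing over $(H,z)$ gives $P(L)\le L^3E$. ∎

### 2.3. Proof of the lower bounds in Theorem 1

We will choose $h\le p^{-s}\lambda$ and $w$, both tending to infinity, so that $E=e^{-\Omega(\Phi)}$. This is enough. Indeed, $s\le b<c$ gives $r>2s$, so $h^{3/2}p^r\to0$. Also $L^3E\to0$ uniformly for $L\le e^{\gamma\Phi}$, if $\gamma$ is small.

**Case $c=a+b$.** Here $t=s$. Define $\delta\in(0,1)$ by
$$(C\delta)^{1/C}=e^{-C-1},\tag{4}$$
and take $h=w=\lfloor\delta p^{-s}\rfloor$. Since $1-e^{-x}\le x$, both terms in the bracket of (3) are at most $(C\delta)^{h/C}$. Hence $E\le2e^{-h}=e^{-\Omega(\Phi)}$.

**Case $c>a+b$.** Here $t\ge s+1$. Take
$$h=\lfloor p^{-s}\lambda/(4C)\rfloor,\qquad w=\lfloor p^{-s-1/2}\rfloor.$$
The two terms in the bracket are at most
$$(Cp^{1/2})^{h/C}=e^{-\Omega(p^{-s}\lambda^2)}\qquad\text{and}\qquad(1-p^{1/4})^{w/C}=e^{-\Omega(p^{-s-1/4})}.$$
Since $Ch=o(\Phi)$, we again get $E=e^{-\Omega(\Phi)}$. ∎

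## 3. Upper bounds

Assume the hypotheses of Theorem 1, so that $1\le s\le b<c$. A box $Q$ is *internally filled* if the process on $Q$ started from $A\cap Q$ infects all of $Q$.

A *$y$-segment* is a set of consecutive sites on a line parallel to $e_2$. A *$z$-segment* is the same for $e_3$. A *$k$-run* in a segment consists of $k$ consecutive sites, all in $A$. Every segment contains a $0$-run.

A segment of $n\ge c$ sites contains at least $n/(2c)$ disjoint blocks of $c$ consecutive sites. So for $0\le k\le c$,
$$\mathbb P(\text{the segment contains no }k\text{-run})\le e^{-np^k/(2c)}.\tag{5}$$

All growth below uses one rule.

**Segment rule.** *Let $S$ be a $y$-segment and $0\le k\le b$, or a $z$-segment and $0\le k\le c$. If $S$ contains a $k$-run, and every site of $S$ has at least $r-k$ infected neighbours outside $S$, then $S$ becomes infected.*

Indeed, a site of $S$ next to $k$ consecutive infected sites of $S$ has at least $r$ infected neighbours. So the run extends one site at a time in both directions.

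### 3.1. It is enough to fill one long box

Put $M=\lceil p^{-2c}\rceil$.

**Lemma 4.** *Let $B>0$ be a constant. Suppose that for all small $p$ there are integers $1\le l\le M$ and $b\le m\le M$ such that $[l]\times[m]\times[M]$ is internally filled with probability at least $e^{-B\Phi}$. Then $P(L)\to1$ for $L=\lceil e^{2B\Phi}\rceil$.*

*Proof.* The following two events have probability tending to $1$.

(i) *Every $y$-segment and $z$-segment of $M$ sites in $[L]^3$ contains a $c$-run.* By (5), this fails with probability at most $2L^3e^{-p^{-c}/(2c)}$. That tends to $0$ because $c>s$.

(ii) *Every slab $[x,x+l)\times[L]^2$ inside $[L]^3$ contains an internally filled translate of the box.* Each slab contains $\lfloor L/M\rfloor^2\ge L$ disjoint translates. So this fails with probability at most $L\exp(-Le^{-B\Phi})\le Le^{-\sqrt L}$.

Suppose both hold. By (ii), each plane $\{x\}\times[L]^2$ acquires an infected $m\times M$ rectangle. Every site of a $z$-segment running alongside this rectangle has $b\ge r-c$ neighbours in it. By (i) and the segment rule with $k=c$, the rectangle grows step by step to size $L\times M$.

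Every site of a $y$-segment just above or below the new rectangle has $c=r-s$ neighbours in it. By (i) and the segment rule with $k=s$, the whole plane becomes infected. ∎

It remains to find such a box in each case.

### 3.2. The case $c>a+b$

Take $l=1$ and $m=\lceil6c^2p^{-s}\lambda\rceil$. The box is a stack of $M$ $y$-segments. By the segment rule, it is internally filled if the lowest $c$ of them lie in $A$ and each of the others contains an $s$-run. By (5), this has probability at least
$$p^{cm}(1-Mp^{3c})=e^{-O(p^{-s}\lambda^2)}.$$
Lemma 4 gives the upper bound.

### 3.3. The case $c=a+b$

We remove the logarithms by using a thick box. Put
$$l=\lceil p^{-1/2}\rceil,\qquad m_0=\lceil p^{-s+3/4}\rceil,\qquad m=lm_0 .$$
For small $p$ we have $l,m_0\ge c$ and $lm<M$. Moreover,
$$m_0p^{s-1}\ge p^{-1/4},\qquad lmp^s\ge p^{-1/4},\qquad m\lambda=o(p^{-s}).\tag{6}$$
Write
$$Q(y,z)=[l]\times[y]\times[z],\qquad f(n)=1-e^{-np^s/(2c)},\qquad\varepsilon=l\,e^{-p^{-1/4}/(2c)}.$$
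The function $f$ is increasing, $M\varepsilon\to0$, and $f(lm)\ge1-\varepsilon$ by (6).

Suppose that $Q(y,z)$ is infected, where $y\ge m_0$ and $z\ge c$. We use two ways of adding a face.

**Up step, to $Q(y,z+1)$.** The new face consists of $l$ $y$-segments. Require that all of them contain an $(s-1)$-run and that at least one contains an $s$-run.

Every new site has $c=r-s$ neighbours in $Q(y,z)$, so a segment with an $s$-run becomes infected. It gives one more infected neighbour to every site of the segments next to it. For those, an $(s-1)$-run now suffices, and the infection continues in this way across the face.

By (5), (6) and Harris's inequality, the requirement has probability at least $(1-\varepsilon)f(ly)$.

**Side step, to $Q(y+1,z)$.** The new face consists of $l$ $z$-segments, ordered by their first coordinate. Require that the first $a$ of them each contain a $c$-run and that the others each contain an $s$-run.

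Every new site has $b\ge r-c$ neighbours in $Q(y,z)$, so the first $a$ segments become infected. Each later segment in turn then has $a+b=r-s$ infected outside neighbours at every site, and becomes infected too. This is where we use $c=a+b$.

By (5), the requirement has probability at least $p^{ac}f(z)^l$.

**The route.** Require that $Q(m_0,c)\subset A$, which has probability $p^{cm}$. Pass from $Q(m_0,c)$ to $Q(m,M)$ by taking a side step when $z=ly$ and $y<m$, and an up step otherwise. This route is deterministic. The requirements concern disjoint sets of sites, so they are independent. Let
$$\Pi=\prod_{n\ge1}f(n).$$

There is one up step for each $z\in[c,M)$. At that step, either $y<m$ and $ly\ge z$, or $y=m$. In both cases $f(ly)\ge(1-\varepsilon)f(z)$. So all the up steps succeed with probability at least $(1-\varepsilon)^{2M}\Pi$.

There is one side step for each $y\in[m_0,m)$, taken at $z=ly$. Since
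$$f(ly)^l\ge\prod_{l(y-1)<n\le ly}f(n),$$
all the side steps succeed with probability at least $p^{acm}\Pi$.

Hence $Q(m,M)$ is internally filled with probability at least
$$p^{(a+1)cm}\,(1-\varepsilon)^{2M}\,\Pi^2 .$$
The first factor is $e^{-o(p^{-s})}$ by (6), and the second tends to $1$. Finally, since $-\log f$ is decreasing,
$$-\log\Pi\le2cp^{-s}\int_0^\infty-\log(1-e^{-x})\,dx=\frac{\pi^2c}{3}\,p^{-s}.$$
So the probability is $e^{-O(p^{-s})}$, and Lemma 4 completes the proof of Theorem 1. ∎

**Remark.** For $r>a+c$, the construction in [4, Section 2.1] uses a box of constant thickness $a$. In the notation of that section, its estimate contains the factor $\prod_k\big(1-e^{-\Omega(p^{r-c}h_k)}\big)^{ap^{-a}h}$. This factor is $\exp(-\Theta(p^{-s-a}))$, and I do not see how it is absorbed into the bound $\exp(-O(p^{-s}))$ stated there. The thick box above avoids that step.

## 4. A by-product

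Conjecture 1.3 of [4] predicts that $\log L_c=\Theta(p^{-t})$ when $b<c<a+b$ and $a+c<r\le b+c$. An example is $(a,b,c,r)=(2,3,4,7)$. Proposition 3 shows that this is too small by at least a logarithmic factor.

**Corollary 5.** *If $c<a+b<r\le a+b+c$, then $\log L_c=\Omega\big(p^{-t}\log(1/p)\big)$.*

*Proof.* Condition (1) holds, and $s\ge t+1$. With $\delta$ as in (4), take
$$w=\lfloor\delta p^{-t}\rfloor,\qquad h=\Big\lfloor\frac{w\lambda}{2C(C+1)}\Big\rfloor .$$
The first term in the bracket of (3) is at most $e^{-(C+1)h}$. Since $Chp^s\le p^{1/2}$ for small $p$, the second is at most $p^{w/(2C)}\le e^{-(C+1)h}$. Thus $E\le2e^{-h}$.

Also $r<2(a+b)$ gives $r>2t$, so $h^{3/2}p^r\to0$. By Proposition 3, $P(L)\to0$ uniformly for $L\le e^{h/4}$. ∎

## References

[1] M. Aizenman and J. L. Lebowitz, Metastability effects in bootstrap percolation, *J. Phys. A* 21 (1988), 3801–3813.

[2] P. Balister, B. Bollobás, R. Morris and P. Smith, Universality for monotone cellular automata, arXiv:2203.13806.

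[3] D. Blanquicett, Anisotropic bootstrap percolation in three dimensions, *Ann. Probab.* 48 (2020), 2591–2614; arXiv:1908.11556.

[4] D. Blanquicett, Three-dimensional 2-critical bootstrap percolation: The stable sets approach, arXiv:2201.11365 (January 2022).

[5] R. Cerf and E. N. M. Cirillo, Finite size scaling in three-dimensional bootstrap percolation, *Ann. Probab.* 27 (1999), 1837–1850.

[6] A. C. D. van Enter and A. Fey, Metastability thresholds for anisotropic bootstrap percolation in three dimensions, *J. Stat. Phys.* 147 (2012), 97–112; arXiv:1110.0733.

[7] A. C. D. van Enter and T. Hulshof, Finite-size effects for anisotropic bootstrap percolation: logarithmic corrections, *J. Stat. Phys.* 128 (2007), 1383–1389.

[8] T. E. Harris, A lower bound for the critical probability in a certain percolation process, *Proc. Cambridge Philos. Soc.* 56 (1960), 13–20.
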